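\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\underline{u}}

\begin{document}
\title[A short proof of a Liouville theorem]{A short proof of a Liouville theorem for some Monge-Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a maximum principle proof of the Liouville theorem of Fang-Ma-Wei for a family of $\sigma_{2}$ equations on $\R^{4}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the symmetry of entire solutions to a family of Monge-Amp\`ere type equations in dimension 4. For $\rho\in\R$ and a $C^{2}$ function $u$, set
\[
A(\rho,u)=-\nabla^{2}u+\rho\,\nabla u\otimes\nabla u-\frac{\rho}{2}|\nabla u|^{2}I.
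\]
Write $\sigma_{k}(X)$ for the $k$-th elementary symmetric function of the eigenvalues of $X$, and let
\[
\Gamma_{2}^{+}=\{X\in{\rm Sym}^{2}(\R^{4}):\ \sigma_{1}(X)>0,\ \sigma_{2}(X)>0\}.
\]
The problem under study is
\begin{equation}
\begin{cases}
\sigma_{2}(A(\rho,u))=e^{\beta u}p(u), & x\in\R^{4},\\
\sigma_{1}(A(\rho,u))>0,
\end{cases}\label{eq:main}
\end{equation}
where $\beta>0$ and $p\in C^{1}(\R)$ satisfies, for some positive constants $C$ and $N$,
\begin{equation}
C^{-1}\le p(t)\le C(1+|t|)^{N},\qquad|p'(t)|\le Cp(t).\label{eq:p}
\end{equation}
Our purpose is to give an elementary proof of the following result.

\begin{thm}\label{thm:main}
Let $\rho>0$. Every $C^{2}$ solution of (\ref{eq:main}) is rotationally symmetric about some point of $\R^{4}$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} is due to Fang-Ma-Wei \cite{FMW}. They take $p$ smooth and assume, for some $m\ge0$,
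\[
C_{p}^{-1}(1+|t|)^{4m}<p(t),\qquad\sum_{j=0}^{2}(1+|t|)^{j}|p^{(j)}(t)|\le C_{p}(1+|t|)^{4m}.
\]
These conditions imply (\ref{eq:p}), so their main theorem is covered in full. Their non-existence result for $\rho\ge\beta/2$ also follows, from Theorem \ref{thm:asym} below.
\end{rem}

When $\rho=1$, $\beta=4$ and $p$ is constant, (\ref{eq:main}) is the $\sigma_{2}$-Yamabe equation. Its entire solutions were classified by Chang-Gursky-Yang \cite{CGY2}, and Li-Li \cite{LL1,LL2} treated general conformally invariant equations by moving spheres. The Liouville theorem of Chu-Li-Li \cite{CLL} includes (\ref{eq:main}) for constant $p$ and $\beta\le4\rho$. For $\beta>4\rho$, or for general $p$, the right hand side lacks the monotonicity that moving spheres require. When $\rho=0$ and $p$ is constant, (\ref{eq:main}) is a 2-Hessian equation. Dai-Fu-Gui-Qin \cite{DFGQ} have recently classified its solutions that have finite mass and tend to $-\infty$, using integral identities.

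The only earlier proof of the general statement that we know is the one in \cite{FMW}. It first obtains decay estimates for $u$, $\nabla u$ and $\nabla^{2}u$ from a bound on the total integral of $\sigma_{2}$, the local $C^{1}$ and $C^{2}$ estimates of Chen \cite{Chen}, and an $\epsilon$-regularity argument after Guan-Wang \cite{GW}. It then identifies the blow-down of $u$ by Li's symmetry theorem for degenerate equations \cite{Li}. Finally, a Pohozaev identity shows that a monotone quasi-local mass vanishes on the level sets, and the equality case of the isoperimetric inequality gives the symmetry.

Our proof uses none of these tools. We never differentiate or integrate the equation, and the only PDE results that we quote are textbook facts about linear equations. There are two steps.

The first step shows that $u(x)/\ln|x|$ has a limit. The cone condition makes $u$ a super-solution of a fixed linear equation. Consequently, far from the origin, $u$ comes close to its spherical minimum somewhere in every ball of a fixed relative size. It remains to exclude thin spikes, which we do by comparing the equation at the two points where a H\"older quotient is largest. This is an instance of the method of Ishii-Lions \cite{IL}; see Birindelli-Payne \cite{BP} for another use of it for Hessian equations.

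The second step is the moving plane method \cite{GNN}. As in Chen-Li \cite{CL}, we handle infinity by dividing by a slowly growing function. The obstacle here is that the ellipticity of the linearized operator is not controlled near infinity. We get around it by using the concavity of $\sigma_{2}^{1/2}(A(\rho,u))$ in $u$, which lets us compare solutions there without linearizing. This is why no decay estimates for derivatives are needed.

The paper is arranged in the order of this outline. Section \ref{sec:prelim} collects the consequences of the cone condition. Section \ref{sec:local} contains the two-point estimate, and Section \ref{sec:asym} applies it to find the growth rate of $u$. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{Preliminary discussion}\label{sec:prelim}

In this section, we normalize the equation and prove two concavity properties. Write
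\[
A(u):=A(1,u)=-\nabla^{2}u-E(\nabla u),\qquad E(\xi):=\tfrac{1}{2}|\xi|^{2}I-\xi\otimes\xi.
\]
Since $A(\rho u)=\rho A(\rho,u)$, we may replace $u$ by $\rho u$ and consider
\begin{equation}
\sigma_{2}(A(u))=f(u),\qquad A(u)\in\Gamma_{2}^{+}.\label{eq:pde}
\end{equation}
Here $f(t)=\rho^{2}e^{\kappa t}p(t/\rho)$ and $\kappa=\beta/\rho$. By (\ref{eq:p}), there is $K>0$ such that
\begin{gather}
|f'(t)|\le Kf(t),\label{eq:f1}\\
K^{-1}e^{\kappa t}\le f(t)\le K(1+|t|)^{N}e^{\kappa t}.\label{eq:f2}
\end{gather}

We recall the algebra of the cone. If $X^{\circ}$ is the trace-free part of $X$, then $2\sigma_{2}(X)=\frac{3}{4}\sigma_{1}(X)^{2}-|X^{\circ}|^{2}$. Thus $2\sigma_{2}$ is a Lorentzian quadratic form with forward cone $\Gamma_{2}^{+}$ and bilinear form
\[
\langle X,Y\rangle:=\sigma_{2}(X+Y)-\sigma_{2}(X)-\sigma_{2}(Y)=\sigma_{1}(X)\sigma_{1}(Y)-{\rm tr}(XY).
\]
Let $X\in\Gamma_{2}^{+}$ and $Y\in\overline{\Gamma_{2}^{+}}$. The reversed Cauchy-Schwarz inequality gives $\langle X,Y\rangle>0$ for $Y\ne0$, and
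\begin{equation}
X+Y\in\Gamma_{2}^{+},\qquad\sigma_{2}^{1/2}(X+Y)\ge\sigma_{2}^{1/2}(X)+\sigma_{2}^{1/2}(Y).\label{eq:add}
\end{equation}
The closed cone contains all non-negative matrices. It also contains $E(\xi)$, whose eigenvalues are $\frac{1}{2}|\xi|^{2}(-1,1,1,1)$. Taking $Y=E(e)$ and $Y=e\otimes e$ in $\langle X,Y\rangle>0$, we get
\begin{equation}
-\tfrac{1}{2}\sigma_{1}(X)<X(e,e)<\sigma_{1}(X)\qquad\text{for }X\in\Gamma_{2}^{+},\ |e|=1.\label{eq:pinch}
\end{equation}

We say that $v$ touches $w$ from below at $x$ if $w-v$ has a local minimum at $x$. In that case $A(v)\ge A(w)$ at $x$, so (\ref{eq:add}) gives
\begin{equation}
\sigma_{2}(A(v))(x)\ge\sigma_{2}(A(w))(x),\qquad\text{provided }A(w)(x)\in\Gamma_{2}^{+}.\label{eq:touch}
\end{equation}
Our barriers will be functions $\phi$ of $s=\ln|x|$. Put $q=-\phi_{s}-\frac{1}{2}\phi_{s}^{2}$, and note that $q\le\frac{1}{2}$. The eigenvalues of $|x|^{2}A(\phi)$ are $q,q,q,-\phi_{ss}-q$. Hence
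\begin{equation}
\sigma_{1}(A(\phi))=|x|^{-2}(2q-\phi_{ss}),\qquad\sigma_{2}(A(\phi))=-3|x|^{-4}q\,\phi_{ss}.\label{eq:radial}
\end{equation}

\begin{lem}\label{lem:concave}
Suppose $A(v),A(w)\in\Gamma_{2}^{+}$ and $0<t<1$. Then $A((1-t)v+tw)\in\Gamma_{2}^{+}$ and
\[
\sigma_{2}^{1/2}\big(A((1-t)v+tw)\big)\ge(1-t)\sigma_{2}^{1/2}(A(v))+t\,\sigma_{2}^{1/2}(A(w)).
\]
\end{lem}

\begin{proof}
Since $E$ is quadratic,
\[
A((1-t)v+tw)=(1-t)A(v)+tA(w)+t(1-t)E(\nabla v-\nabla w).
\]
Now apply (\ref{eq:add}).
\end{proof}

For $y\in\R^{4}$, define
\[
\uu_{y}(r):=\min_{|x-y|\le r}u(x),\qquad\mathcal{L}_{y}v:=\Delta v+2\nabla^{2}v\Big(\frac{x-y}{|x-y|},\frac{x-y}{|x-y|}\Big).
\]

\begin{lem}\label{lem:min}
Suppose $A(u)\in\Gamma_{2}^{+}$ in $B_{R}(y)$. Then $\mathcal{L}_{y}u<0$ in $B_{R}(y)\backslash\{y\}$. For $0<r<R$, we have $\uu_{y}(r)=\min_{|x-y|=r}u$, and this is a strictly decreasing concave function of $\ln r$.
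\end{lem}

\begin{proof}
By (\ref{eq:add}), $-\nabla^{2}u=A(u)+E(\nabla u)\in\Gamma_{2}^{+}$. In particular $\Delta u<0$, so the minimum over a closed ball is attained only on its boundary, and $\uu_{y}$ is strictly decreasing. The first inequality of (\ref{eq:pinch}) for $X=-\nabla^{2}u$ reads $\mathcal{L}_{y}u<0$. On the other hand, $\mathcal{L}_{y}\ln|x-y|=0$. Thus, if $u\ge c_{1}+c_{2}\ln|x-y|$ on two spheres centered at $y$, the same holds between them by the maximum principle. This is the asserted concavity.
\end{proof}

\begin{rem}
We claim no novelty for these facts. The first inequality of (\ref{eq:pinch}) is the positivity of the Ricci tensor found by Chang-Gursky-Yang \cite{CGY1}; see also \cite{GVW}. The same algebra underlies the convexity arguments of Gursky-Streets \cite{GS}. The concavity of $\uu_{y}$ is due to Li-Nguyen \cite{LN}, and it is used in \cite{FMW} with $y=0$. We will use it at every center $y$.
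\end{rem}

\begin{rem}\label{rem:linear}
Besides the weak maximum principle, we need two facts about an elliptic operator $L=a^{ij}\partial_{ij}+b^{i}\partial_{i}+c$ with continuous coefficients on the closure of a smooth connected domain. First, if $w\ge0$, $Lw\le0$ and $w\not\equiv0$, then $w>0$ inside, and its inner normal derivative is positive at any boundary zero. This holds for any sign of $c$ \cite[Section 3.2]{GT}. Second, if the domain is bounded, $c=0$, and the coefficients and boundary values are smooth, then the Dirichlet problem for $Lw=0$ has a classical solution \cite[Theorem 6.14]{GT}.
\end{rem}

\section{Local estimates}\label{sec:local}

In this section, we show that a solution has no thin spikes. The estimate depends on $f$ only through (\ref{eq:f1}), a condition which survives dilating $x$ and adding constants to $u$.

\begin{thm}\label{thm:local}
For each $K>0$ there is $\epsilon_{0}>0$ with the following property. Let $f\in C^{1}(\R)$ be positive and satisfy (\ref{eq:f1}), and let $u$ be a $C^{2}$ solution of (\ref{eq:pde}) in $B_{3}(0)$. If
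\[
u\ge0\ \text{ in }B_{2}(0),\qquad\uu_{y}(1/4)\le\epsilon_{0}\ \text{ for all }|y|\le1,
\]
then $u(0)\le1$.
\end{thm}

\begin{proof}
Otherwise, there is a sequence of pairs $(u,f)$ with $u(0)>1$ which satisfy the hypotheses with numbers $\epsilon\to0$ in place of $\epsilon_{0}$. We omit the index, and $o(1)$ refers to this sequence. Let $\eta(y)=1-|y|^{2}$ and
\[
\Theta:=\max_{|y|\le1,\ |z-y|\le1}\ \eta(y)\,\frac{u(y)-u(z)}{|y-z|^{1/2}}.
\]
The quotient extends continuously by $0$ to $y=z$, so the maximum exists. Testing with $y=0$ and a minimum point $z$ of $u$ on $|z|=1/4$ gives $\Theta\ge2(1-\epsilon)\ge1$. From now on, $(y,z)$ is a maximum point, and
\[
r:=|y-z|>0,\qquad\omega:=u(y)-u(z)>0.
\]

First, we show that $\omega$ and $r$ are small. Maximality in $z$ gives $\uu_{y}(r/4)\ge u(y)-\omega/2$, while $\uu_{y}(r)\le u(y)-\omega$. By the concavity in Lemma \ref{lem:min},
\[
\frac{\omega}{2}\le\uu_{y}(r/4)-\uu_{y}(r)\le\uu_{y}(1/4)-\uu_{y}(1)\le\epsilon.
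\]
Since $r^{1/2}=\eta(y)\omega/\Theta\le2\epsilon\eta(y)$, we conclude that
\begin{equation}
\omega\to0,\qquad r/\eta(y)\to0.\label{eq:small}
\end{equation}
In particular $|y|<1$ and $r<1$, so the maximum is interior.

Second, we apply the derivative tests. After a rotation, $z=y+re$ for a fixed unit vector $e$. Let $U(\xi)=u(y+r\xi)/\omega$. For $(\xi,\zeta)$ near $(0,e)$,
\begin{equation}
U(\xi)-U(\zeta)\le\frac{\eta(y)}{\eta(y+r\xi)}\,|\xi-\zeta|^{1/2},\label{eq:two}
\end{equation}
with equality at $(0,e)$. By (\ref{eq:small}), the first and second derivatives of $\eta(y)/\eta(y+r\xi)$ at $\xi=0$ are $o(1)$. The first derivative test shows that $\nabla U(0)$ and $\nabla U(e)$ are bounded. As $r^{2}\omega^{-1}A(u)=-\nabla^{2}U-\omega E(\nabla U)$, we have
\[
X:=\frac{r^{2}}{\omega}A(u)(y)=-\nabla^{2}U(0)+o(1),\qquad Y:=\frac{r^{2}}{\omega}A(u)(z)=-\nabla^{2}U(e)+o(1).
\]
The Hessian of $|x|^{1/2}$ at $\pm e$ is $H=\frac{1}{2}I-\frac{3}{4}e\otimes e$. So the second derivative test in (\ref{eq:two}) gives, for all $v,w\in\R^{4}$,
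\begin{equation}
Y(w,w)-X(v,v)\le H(v-w,v-w)+o(1)(|v|^{2}+|w|^{2}).\label{eq:second}
\end{equation}
Taking $v=0$ yields $Y\le H+o(1)I$. Since $\sigma_{1}(Y)>0$, it follows that
\begin{equation}
Y\text{ is bounded},\qquad Y(e,e)\le-\tfrac{1}{4}+o(1).\label{eq:Y}
\end{equation}
Taking $w=Sv$, where $S=I-2e\otimes e$ is the reflection along $e$, yields
\[
X\ge Z:=SYS+e\otimes e-o(1)I.
\]

Finally, we compare the equation at $y$ and $z$. We have $\sigma_{1}(Z)\ge1-o(1)$ and, by (\ref{eq:Y}),
\[
\sigma_{2}(Z)=\sigma_{2}(Y)+\sigma_{1}(Y)-Y(e,e)+o(1)\ge\sigma_{2}(Y)+\tfrac{1}{4}-o(1).
\]
Thus $Z\in\Gamma_{2}^{+}$ eventually, and (\ref{eq:add}) gives $\sigma_{2}(X)\ge\sigma_{2}(Y)+\frac{1}{4}-o(1)$. But by (\ref{eq:pde}), (\ref{eq:f1}), (\ref{eq:small}) and (\ref{eq:Y}),
\[
\sigma_{2}(X)=\frac{f(u(y))}{f(u(z))}\,\sigma_{2}(Y)\le e^{K\omega}\sigma_{2}(Y)=\sigma_{2}(Y)+o(1).
\]
This contradiction proves the theorem.
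\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

For the rest of the paper, $u$ is a $C^{2}$ solution of (\ref{eq:pde}) on $\R^{4}$, and $f$ satisfies (\ref{eq:f1}) and (\ref{eq:f2}). In this section, we determine the growth rate of $u$. The conclusion also appears in \cite{FMW}, where it is deduced from the derivative estimates.

\begin{thm}\label{thm:asym}
There is a number $a$ with $4/\kappa<a\le2$ such that
\[
\lim_{|x|\to\infty}\frac{u(x)}{\ln|x|}=-a.
\]
\end{thm}

We begin with the minimum $\uu:=\uu_{0}$. Since $\Delta e^{u}=-e^{u}\sigma_{1}(A(u))<0$ and $e^{u}>0$, the maximum principle gives $e^{u(x)}\ge e^{\uu(1)}|x|^{-2}$ for $|x|\ge1$. By Lemma \ref{lem:min}, the slope of $\uu$ with respect to $\ln r$ therefore decreases to a limit $-a\in[-2,0)$. Thus
\begin{equation}
g(r):=\uu(r)+a\ln r\ \text{ is non-decreasing},\label{eq:g}
\end{equation}
and $g(r)=o(\ln r)$ and $g(r)-g(r/2)\to0$ as $r\to\infty$. On the annulus $D=\{1/2<|x|<2\}$, define
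\[
w_{R}(x):=u(Rx)+a\ln|Rx|-g(R/2).
\]
By (\ref{eq:g}) and Lemma \ref{lem:min},
\begin{equation}
w_{R}\ge0\ \text{ and }\ \mathcal{L}_{0}w_{R}<0\ \text{ in }\overline{D},\qquad\lim_{R\to\infty}\min_{|x|=1}w_{R}=0.\label{eq:w}
\end{equation}
We draw two consequences from (\ref{eq:w}).

\begin{lem}\label{lem:rate}
We have $\kappa a>4$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. By (\ref{eq:w}), for large $R$ the function $w_{R}+\epsilon(\ln|x|)^{2}$ attains its minimum over $\overline{D}$ at an interior point $x$. There $\phi=-as-\epsilon s^{2}$ touches $u(R\,\cdot)$ from below. By (\ref{eq:touch}) and (\ref{eq:radial}),
\[
R^{4}f(u(Rx))\le\sigma_{2}(A(\phi))(x)\le3\epsilon|x|^{-4}\le48\epsilon.
\]
Since $u(Rx)\ge\uu(2R)\ge g(1)-a\ln(2R)$, the lower bound in (\ref{eq:f2}) gives $R^{4-\kappa a}\le C\epsilon$ for large $R$, with $C$ independent of $\epsilon$. Hence $R^{4-\kappa a}\to0$.
\end{proof}

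\begin{lem}\label{lem:dense}
Fix $\delta\in(0,1/4)$. Then $\uu_{y}(\delta|y|)\le\uu(|y|)+3\delta$ whenever $|y|$ is large enough.
\end{lem}

\begin{proof}
Let $R=|y|$ and $B=\overline{B_{\delta}(y/R)}\subset D$. Let $\chi$ solve
\[
\mathcal{L}_{0}\chi=0\ \text{ in }D\backslash B,\qquad\chi=0\ \text{ on }\partial D,\qquad\chi=1\ \text{ on }B.
\]
By Remark \ref{rem:linear}, $\chi\ge c>0$ on the unit sphere. As $\mathcal{L}_{0}$ is rotation invariant, $c$ depends only on $\delta$. Let $x$ be a minimum point of $w_{R}$ on $B$. By (\ref{eq:w}) and the maximum principle, $w_{R}\ge w_{R}(x)\chi$ in $D$. Restricting to the unit sphere, we get $w_{R}(x)\to0$ as $|y|\to\infty$. Since $g(R/2)\le g(R)$,
\[
\uu_{y}(\delta R)\le u(Rx)\le\uu(R)-a\ln|x|+w_{R}(x).
\]
The lemma follows because $-a\ln|x|\le-2\ln(1-\delta)<3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Take $\epsilon_{0}$ from Theorem \ref{thm:local}, and fix $\delta\in(0,1/4)$ so small that $\delta+2\ln\frac{1+2\delta}{1-\delta}\le\epsilon_{0}$. Given $x$ with $R=|x|$ large, let
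\[
v(\xi):=u(x+\delta R\xi)-\tau,\qquad\tau:=\uu((1+2\delta)R).
\]
Then $v\ge0$ in $B_{2}(0)$. Also, $v$ solves (\ref{eq:pde}) with $f$ replaced by $(\delta R)^{4}f(\cdot+\tau)$, which satisfies (\ref{eq:f1}) with the same $K$. If $|\xi|\le1$, the point $y=x+\delta R\xi$ has $(1-\delta)R\le|y|\le2R$. By Lemma \ref{lem:dense}, applied with $\delta/8$, and by (\ref{eq:g}),
\[
\underline{v}_{\xi}(1/4)\le\uu_{y}(\delta|y|/8)-\tau\le\uu((1-\delta)R)+\delta-\tau\le\delta+a\ln\frac{1+2\delta}{1-\delta}\le\epsilon_{0}.
\]
Theorem \ref{thm:local} gives $v(0)\le1$. Hence, for large $|x|$,
\[
\uu(|x|)\le u(x)\le\uu(|x|)+1.
\]
Together with $g(r)=o(\ln r)$ and Lemma \ref{lem:rate}, this proves the theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section, we carry out the moving plane argument. Write $x=(x^{1},x')$, and for $\lambda\in\R$ set
\[
\Sigma_{\lambda}:=\{x^{1}>\lambda\},\qquad u_{\lambda}(x):=u(2\lambda-x^{1},x').
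\]
The function $u_{\lambda}$ also solves (\ref{eq:pde}). The next lemma reduces the comparison of $u$ and $u_{\lambda}$ to a fixed ball.

\begin{lem}\label{lem:far}
There is $R_{0}>0$ such that, for every $\lambda\in\R$, if $u\le u_{\lambda}$ in $\Sigma_{\lambda}\cap\{|x|\le R_{0}\}$, then $u\le u_{\lambda}$ in $\Sigma_{\lambda}$.
\end{lem}

\begin{proof}
Let $h=f^{1/2}$, $h^{*}(t)=\sup_{t'\le t}h(t')$, and
\[
\psi(x):=-\frac{a}{2}\ln|x|+\ln\ln|x|.
\]
For this function, $\psi_{ss}=-s^{-2}$ and $q\to\frac{a}{2}(1-\frac{a}{4})>0$ in (\ref{eq:radial}). Hence, for large $|x|$ and some $c>0$,
\[
A(\psi)\in\Gamma_{2}^{+},\qquad\sigma_{2}^{1/2}(A(\psi))\ge\frac{c}{|x|^{2}\ln|x|}.
\]
By Theorem \ref{thm:asym} and (\ref{eq:f2}), we have $\psi-u=(\frac{a}{2}+o(1))\ln|x|$ and $h^{*}(u)\le|x|^{-\kappa a/2+o(1)}$, where $\kappa a/2>2$. So we can choose $R_{0}>1$ such that, for $|x|\ge R_{0}$,
\begin{equation}
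\psi>u,\qquad A(\psi)\in\Gamma_{2}^{+},\qquad\sigma_{2}^{1/2}(A(\psi))>\big(1+K(\psi-u)\big)h^{*}(u).\label{eq:barrier}
\end{equation}

Suppose that $\lambda$ satisfies the hypothesis but not the conclusion. Consider the quotient $(u-u_{\lambda})/(\psi-u)$ on $\Sigma_{\lambda}\cap\{|x|>R_{0}\}$. It is non-positive on the boundary, and it tends to $0$ at infinity by Theorem \ref{thm:asym}. Therefore it attains a maximum $\theta>0$ at an interior point $x$. Near $x$ we have
\[
u\le\frac{u_{\lambda}+\theta\psi}{1+\theta},
\]
with equality at $x$. By (\ref{eq:touch}) and Lemma \ref{lem:concave}, at $x$,
\[
(1+\theta)h(u)\ge h(u_{\lambda})+\theta\,\sigma_{2}^{1/2}(A(\psi)).
\]
At the same point $u-u_{\lambda}=\theta(\psi-u)>0$. As $|h'|\le Kh$, it follows that
\[
\theta\,\sigma_{2}^{1/2}(A(\psi))\le\theta h(u)+h(u)-h(u_{\lambda})\le\theta\big(1+K(\psi-u)\big)h^{*}(u).
\]
This contradicts (\ref{eq:barrier}).
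\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the closed set of all $\lambda$ such that $u\le u_{\lambda}$ in $\Sigma_{\lambda}$. It contains $R_{0}$ by Lemma \ref{lem:far}. It is bounded below, since $0\in\Sigma_{\lambda}$ for $\lambda<0$ and $u_{\lambda}(0)\to-\infty$ as $\lambda\to-\infty$. Let $\mu=\min\Lambda$ and $w=u_{\mu}-u$. We claim that $w\equiv0$.

Put $M=\frac{1}{2}(A(u_{\mu})+A(u))\in\Gamma_{2}^{+}$ and $T=\sigma_{1}(M)I-M$. By (\ref{eq:pinch}), $T$ is positive definite. Since $\sigma_{2}$ is quadratic,
\[
f(u_{\mu})-f(u)={\rm tr}\big(T(A(u_{\mu})-A(u))\big).
\]
This is a linear elliptic equation $T^{ij}w_{ij}+b^{i}w_{i}+cw=0$ with continuous coefficients on $\R^{4}$. If $w\not\equiv0$, Remark \ref{rem:linear} gives $w>0$ in $\Sigma_{\mu}$ and $\partial_{1}w>0$ on $\partial\Sigma_{\mu}$. The function
\[
W(\lambda,x):=\frac{u_{\lambda}(x)-u(x)}{x^{1}-\lambda}=-\int_{-1}^{1}\partial_{1}u\big(\lambda+t(x^{1}-\lambda),x'\big)\,dt
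\]
extends continuously to $\R\times\R^{4}$. Since $w$ is odd across $\partial\Sigma_{\mu}$, we have $W(\mu,\cdot)>0$ on all of $\R^{4}$. Hence $W(\lambda,\cdot)>0$ on $\{|x|\le R_{0}\}$ for all $\lambda$ near $\mu$. By Lemma \ref{lem:far}, these $\lambda$ belong to $\Lambda$, contrary to the choice of $\mu$. The claim is proved.

The direction of the $x^{1}$-axis was arbitrary, so $u$ has a hyperplane of symmetry orthogonal to every direction. By Theorem \ref{thm:asym}, the set $\{u\ge u(0)-1\}$ is compact. It has positive measure, and its barycenter $x_{0}$ lies on each of these hyperplanes. Thus $u$ is invariant under the reflection in every hyperplane through $x_{0}$, and so it is rotationally symmetric about $x_{0}$.
\end{proof}

\end{document}
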